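# How the sampling distribution determines the minimax rates for a scalar diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reflected scalar diffusion is observed at random times with independent, identically distributed gaps. We determine the minimax rates for its volatility and drift for every fixed law of the gaps, and uniformly over a class of laws depending on the sample size. The rates of Chorowski and Trabs [Stochastic Process. Appl. 126 (2016)] turn out to be optimal exactly when the reciprocal gap is integrable. Poisson sampling gains a logarithmic factor, and stronger clustering gains a power of the sample size. For equidistant data we obtain the rates jointly in the sample size and the step, from high to low frequency. One estimator attains all these rates, without knowledge of the smoothness or the sampling law and without logarithmic loss. The proof rests on a two-sided stability estimate for the transition distribution function that is uniform as the time step tends to zero.

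**MSC subject classification:** Primary 62M05; Secondary 60J60, 62G05, 62G20.

## 1 Introduction

How well the coefficients of a diffusion can be recovered from $N$ observations depends on their spacing. Suppose that the volatility has Sobolev regularity $s$ and the drift has regularity $s-1$. If the step $\Delta$ tends to zero quickly, the problem resembles regression, with rates $N^{-s/(2s+1)}$ and $(N\Delta)^{-(s-1)/(2s-1)}$; see Hoffmann [12] and Comte, Genon-Catalot and Rozenholc [8]. If $\Delta$ is fixed, the problem is ill-posed, and Gobet, Hoffmann and Reiß [11] found the rates $N^{-s/(2s+3)}$ and $N^{-(s-1)/(2s+3)}$.

Random sampling was studied in parametric models by Aït-Sahalia and Mykland [2]. The nonparametric problem was treated by Chorowski and Trabs [7], whose work is the closest to ours. Their main theorem states that a spectral estimator attains the low-frequency rates when the gaps are i.i.d. with an unknown law $\gamma$. They also give an adaptive volatility estimator for $s>5/2$, with a bound in probability and a $\log\log N$ loss.

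Later work has mostly treated the two classical regimes separately. Nickl and Söhl [17] and Abraham [1] obtained posterior contraction rates at low and at high frequency, respectively. Multivariate models are studied in [3, 13, 16]. Chorowski [6] constructed, for $s=1$, a volatility estimator that is optimal both for a fixed step and for a fixed time horizon. He left open the joint asymptotics in the step and the horizon, as well as adaptation to the frequency. An intermediate regime was analysed by Amorino and Gloter [4] for the invariant density.

We show that the minimax rates are determined by the two functions
$$
I_1(h)=\int\min\Big(1,\frac{h^2}{t}\Big)\gamma(dt),\qquad I_2(h)=\int\min\Big(1,\frac{t}{h^2}\Big)\gamma(dt).\tag{1}
$$
Let $h_1$ and $h_2$ be the unique positive solutions of
$$
N h_i^{2s+1}I_i(h_i)=1,\qquad i=1,2.\tag{2}
$$
Then the rate is $h_1^s$ for the volatility and $(h_1\vee h_2)^{s-1}$ for the drift. Under the assumptions of [7], these rates are never slower than the ones obtained there, and they are strictly faster whenever $\int t^{-1}\gamma(dt)=\infty$. Since $\gamma$ may depend on $N$, we also answer both questions of [6] when the horizon is at least a large multiple of $\log N$.

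For Poisson sampling our volatility rate is $(N\log N)^{-s/(2s+3)}$. This is faster than the lower bound stated in [7, Theorem 8]. The proof of that bound compares the laws of the observed positions alone. It therefore does not cover estimators that pair each transition with its own gap, and the bound fails when the times are part of the data.

Our estimator minimizes a weighted continuous ranked probability score (see Gneiting and Raftery [10]), with a description length penalty in the manner of Barron and Cover [5]. The main new ingredient is Theorem 4, which identifies the associated distance up to constants, uniformly in the time step. Its proof starts from a divided difference expansion of two semigroups, of the kind used at a fixed step by Nickl [16] and Alberti et al. [3]. A comparison of transition operators with inverse generators appears in the lower bounds of [7, 11]. We also use levelwise thresholding [14], the eigenvalue method for Markov chain concentration [15], and the exponential weights of Davies [9].

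Section 2 describes the model and Section 3 the estimators. The rates are stated and discussed in Section 4. Sections 5 and 6 prove the upper and lower bounds. The appendix contains two lemmas on Hilbert–Schmidt norms.

## 2 The model

Let $X$ be the stationary diffusion on $[0,1]$ given by
$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+dK_t,
$$
where $K$ enforces instantaneous reflection at $0$ and $1$. As in [7], we observe $(\tau_n,Y_n)_{n=0,\dots,N}$, where $\tau_0=0$ and $Y_n=X_{\tau_n}$.

Fix $\alpha\in(0,1]$ and $M\ge1$. Put $t_N=C_0(\log N)/N$, where the constant $C_0\ge1$ is specified in Theorem 6.

**Assumption 1.** The gaps $\Delta_n=\tau_n-\tau_{n-1}$ are positive, i.i.d. and independent of $X$. Their law belongs to
$$
\Gamma_N=\{\gamma:\ \gamma([t_N,M])\ge\alpha\}.
$$

**Example 2.**

1. The class used in [7] consists of the laws giving mass at least $\alpha$ to a fixed compact interval in $(0,\infty)$. It is contained in $\Gamma_N$ for suitable $M$ and large $N$. In particular, every fixed law on $(0,\infty)$ is covered.
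2. Equidistant sampling with any step $\Delta=\Delta(N)\in[t_N,M]$ is covered.

We write $\|\cdot\|$ for the norm of $L^2([0,1])$. The norms of $H^s=H^s([0,1])$ are taken to increase with $s$ and to satisfy $\|1\|_{H^s}=1$. The coefficient class is that of [7].

**Assumption 3.** For some $s>1$, $d>0$ and $D>d^2$, the pair $(\sigma,b)$ belongs to
$$
\Theta_s=\big\{(\sigma,b):\ \|\sigma^2\|_{H^s}\le D,\ \ \|b\|_{H^{s-1}}\le D,\ \ b\text{ bounded},\ \ \inf\sigma\ge d\big\}.
$$

We write $\lesssim$ for an inequality up to a constant, and $\sim$ if both directions hold. Constants never depend on $N$, on $\gamma$, on a time step or resolution level, or on the particular coefficients.

Put $a=\sigma^2/2$. The invariant density is $\mu(x)\propto a(x)^{-1}\exp(\int_0^xb/a)$. It is bounded in $H^s$ and bounded away from zero, uniformly on $\Theta_s$. With $S=a\mu$, the generator and the drift are
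$$
Lf=af''+bf'=\mu^{-1}(Sf')',\qquad b=a'+a\mu'/\mu.\tag{3}
$$

We use $\theta=(a,\mu)$ as the parameter. Let $\mathcal C(A)$ be the set of pairs with
$$
\|a\|_{H^1},\ \|\mu\|_{H^1}\le A,\qquad \min a,\ \min\mu\ge1/A.
$$
Here $\mu$ need not integrate to one, because $L$ does not depend on its normalization. Each such pair defines a reflected diffusion with scale density $1/S$ and generator (3). Fix $A=A(d,D)$ so that the parameters arising from all the classes $\Theta_s$ lie in $\mathcal C(A/2)$, and put $\mathcal C=\mathcal C(A)$.

Let $H^2_{\rm N}$ and $H^2_{\rm D}$ be the subspaces of $H^2$ with Neumann and Dirichlet boundary conditions. The operator $-L$ is self-adjoint in $L^2(\mu)$ with domain $H^2_{\rm N}$. It has orthonormal eigenfunctions $u_k$ and eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. The min-max principle gives $\lambda_k\sim k^2$ uniformly on $\mathcal C$.

With $P_t=e^{tL}$, the chain $(Y_n)$ has the transition operator $R=\int P_t\,\gamma(dt)$, which is self-adjoint and nonnegative in $L^2(\mu)$. We write $\mu(f)=\int f\mu$.

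Finally, for $h\le1$, Assumption 1 gives
$$
I_1(h)\ge\alpha h^2/M,\qquad I_2(h)\ge\alpha\min(1,t_N/h^2).\tag{4}
$$
Hence $h_1,h_2\to0$ uniformly on $\Gamma_N$. Since $I_i\le1$, we also have $h_i\ge N^{-1/(2s+1)}$.

## 3 Estimation method

### 3.1 Identification from the transition distribution function

Let $F_t(x,z)=\mathbb P(X_t\le z\mid X_0=x)$. A bar marks the objects belonging to a second parameter $\bar\theta$. Define the pseudometrics
$$
\mathcal D_t(\theta,\bar\theta)^2=\frac1{\sqrt t}\int_0^1\!\!\int_0^1(F_t-\bar F_t)^2(x,z)\,dx\,dz,\qquad \mathcal D_\gamma^2=\int\mathcal D_t^2\,\gamma(dt).
$$

To describe them, put $\omega(x)=x(1-x)$ and, for $\kappa\ge1$,
$$
|v|_{m,\kappa}^2=\sum_{i=0}^m\kappa^{-2i}\|v^{(i)}\|^2,\qquad \zeta_\kappa=\frac{\kappa\omega}{1+\kappa\omega}.
$$
We need three dual seminorms:
$$
\begin{aligned}
|f|_{-1,\kappa}&=\sup\Big\{\int fv:\ v\in H^1,\ |v|_{1,\kappa}\le1\Big\},\\
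[f]_\kappa&=\sup\Big\{\int f\zeta_\kappa v:\ v\in H^1_0,\ |v|_{1,\kappa}\le1\Big\},\\
\{f\}_\kappa&=\sup\Big\{\kappa^{-1}\int fw':\ w\in H^2_{\rm D},\ |w|_{2,\kappa}\le1\Big\}.
\end{aligned}
$$
Write $\|f\|_*=|f|_{-1,1}$ and $\kappa_t=\lceil t^{-1/2}\rceil$.

**Theorem 4.** For all $\theta,\bar\theta\in\mathcal C$ and $0<t\le M$,
$$
\mathcal D_t(\theta,\bar\theta)\sim[a-\bar a]_{\kappa_t}+\{\mu/\bar\mu\}_{\kappa_t}.
$$
The upper bound holds for all $t>0$. The constants depend only on $A$ and $M$.

Thus, away from the boundary, a transition of length $t$ damps an oscillation of $a$ with wavelength $h$ by the factor $\min(1,h/\sqrt t)$. This is the origin of $I_1$. The two parameters are not required to be close.

### 3.2 Construction of the estimators

Fix an integer $r\ge1$. For $J\ge0$, let $V_J$ consist of the continuous functions that are polynomials of degree at most $r$ on each dyadic interval of length $2^{-J}$. Let $\pi_J$ be the $L^2$ projection onto $V_J$. Put $W_0=V_0$ and $W_j=V_j\ominus V_{j-1}$, so that $\dim W_j\sim2^j$. Choose orthonormal bases $(\psi_{jk})_k$ of $W_j$.

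Jackson's inequality, and duality for the second statement, give
$$
\|f-\pi_Jf\|\lesssim2^{-Ju}\|f\|_{H^u}\quad(0\le u\le r+1),\qquad \|f\|_*\lesssim2^{-J}\|f\|\quad(f\perp V_J).\tag{5}
$$
For $v\in V_J$ we have the inverse inequalities
$$
\|v\|_{H^1}\lesssim2^J\|v\|,\qquad \|\omega v\|_{H^1}+\|\omega v'\|\lesssim2^J\|\omega v\|.\tag{6}
$$
To see this, rescale a dyadic cell to $[0,1]$. The weight becomes comparable to one of $1$, $x$, $1-x$, $x(1-x)$, multiplied by a number $\gtrsim2^{-J}$. Equivalence of norms on polynomials of degree at most $r$ then gives (6).

*The volatility.* A code consists of integers $J,q\ge1$ and integer arrays $(m_{jk})$, $(n_{jk})$ with $j\le J$. It describes the pair
$$
\bar a=\sum_{j\le J}\sum_k2^{j-q}m_{jk}\psi_{jk},\qquad \bar\mu=\sum_{j\le J}\sum_k2^{j-q}n_{jk}\psi_{jk}.
$$
Its length is
$$
\ell=J+q+2\sum_{j\le J}\sum_k\big(2+\log(1+|m_{jk}|)+\log(1+|n_{jk}|)\big).
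$$
Let $\mathcal N$ be the set of codes whose pair $\bar\theta=(\bar a,\bar\mu)$ lies in $\mathcal C$. We use the same symbol for a code and its pair. Since $\sum_{m\in\mathbb Z}(1+|m|)^{-2}<3$,
$$
\sum_{\bar\theta\in\mathcal N}e^{-\ell(\bar\theta)}\le1,\qquad\text{and}\qquad \ell(\bar\theta)\ge2^J.\tag{7}
$$

Define the contrast
$$
\Phi_N(\bar\theta)=\sum_{n=1}^N\frac1{\sqrt{\Delta_n}}\int_0^1\big(\bar F_{\Delta_n}(Y_{n-1},z)-\mathbf 1_{\{Y_n\le z\}}\big)^2dz.
$$
For a constant $\Lambda>0$, let $\hat\theta=(\hat a,\hat\mu)$ minimize $\Phi_N+\Lambda\ell$ over $\mathcal N$, with ties broken by a fixed enumeration. A minimizer exists because $\Phi_N\ge0$ and only finitely many codes have length below a given bound. We set
$$
\hat\sigma^2=2\hat a.
$$

*The drift.* We estimate the invariant density separately. Put
$$
\tilde\mu_j=\sum_k\Big(\frac1N\sum_{n=0}^{N-1}\psi_{jk}(Y_n)\Big)\psi_{jk},\qquad \hat\varepsilon_j^{\,2}=\frac{2^j}{\sum_{n=1}^N\min(1,4^j\Delta_n)},
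$$
and
$$
\tilde\mu=\sum_{j\ge0}\tilde\mu_j\,\mathbf 1\big\{2^j\hat\varepsilon_j\le1,\ \|\tilde\mu_j\|>\Lambda\hat\varepsilon_j\big\}.
$$
Only levels with $2^{3j}\le N$ can contribute. In view of (3), define
$$
\tilde b=\hat a'+\frac{\hat a\,\tilde\mu'}{\tilde\mu\vee A^{-1}},\qquad \hat b=\tilde b\,\min\Big(1,\frac{D}{\|\omega\tilde b\|}\Big).
$$

**Remark 5.** The estimators do not use $s$, $\gamma$, $\alpha$ or $M$. Like the adaptive estimator in [7], they use $d$ and $D$. We make no claim that the minimization can be carried out efficiently.

## 4 Minimax convergence rates

**Theorem 6.** There are constants $\Lambda_0=\Lambda_0(d,D,r)$ and $C_0=C_0(d,D,\alpha)$ with the following property. Fix $\Lambda\ge\Lambda_0$ and $1<s\le r+1$. For all sufficiently large $N$ and all $\gamma\in\Gamma_N$,
$$
\sup_{\Theta_s}\mathbb E\|\omega(\hat\sigma^2-\sigma^2)\|^2\lesssim h_1^{2s},\qquad
\sup_{\Theta_s}\mathbb E\|\omega(\hat b-b)\|^2\lesssim(h_1\vee h_2)^{2(s-1)}.
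$$

The weighted loss dominates, up to a constant, the $L^2$ loss on any compact subinterval of $(0,1)$, which is the loss used in [7]. The next theorem shows that the bounds are sharp for both losses and for each individual sampling law.

**Theorem 7.** Let $s>1$ and $0<x_1<x_2<1$. For all sufficiently large $N$ and all $\gamma\in\Gamma_N$,
$$
\begin{aligned}
\inf_{\check\sigma}\sup_{\Theta_s}\mathbb E\|\check\sigma^2-\sigma^2\|^2_{L^2([x_1,x_2])}&\gtrsim h_1^{2s},\\
\inf_{\check b}\sup_{\Theta_s}\mathbb E\|\check b-b\|^2_{L^2([x_1,x_2])}&\gtrsim(h_1\vee h_2)^{2(s-1)}.
\end{aligned}
$$
The infima are over all measurable functions of $(\tau_n,Y_n)_{n\le N}$, which may depend on $s$ and $\gamma$.

Denote the two minimax risks in Theorem 7 by $\mathcal R_\sigma$ and $\mathcal R_b$.

**Corollary 8.** For a fixed law $\gamma$ on $(0,\infty)$ we have $\mathcal R_\sigma\sim h_1^{2s}$ and $\mathcal R_b\sim h_1^{2(s-1)}$. The order of $h_1$ is as follows, with constants that may now depend on $\gamma$.

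| Sampling law | Order of $h_1$ |
|---|---|
| $\int t^{-1}\gamma(dt)<\infty$ | $N^{-1/(2s+3)}$ |
| $\int t^{-1}\gamma(dt)=\infty$ | $o(N^{-1/(2s+3)})$ |
| $\gamma((0,t])\sim t$ as $t\to0$ | $(N\log N)^{-1/(2s+3)}$ |
| $\gamma((0,t])\sim t^\beta$ as $t\to0$, with $0<\beta<1$ | $N^{-1/(2s+1+2\beta)}$ |

*Proof.* As $h\to0$ we have $I_2(h)\to1$, so $h_2\lesssim h_1$. By monotone convergence, $h^{-2}I_1(h)\uparrow\int t^{-1}\gamma(dt)$, which gives the first two rows. The last two follow from
$$
I_1(h)=h^2\int_{h^2}^\infty\gamma((0,t])\,t^{-2}dt.\qquad\square
$$

The third row contains the exponential law and the uniform law on $(0,2\Delta)$. The fourth contains the rescaled Beta$(0.2,0.2)$ law from the simulations in [7]. The spectral estimator performed worst for that design, although it has the fastest minimax rate of the four designs considered there.

Inserting $\gamma=\delta_\Delta$ in (2) gives the joint rates for equidistant data.

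**Corollary 9.** Uniformly over all steps $C_0(\log N)/N\le\Delta\le M$,
$$
\mathcal R_\sigma\sim N^{-\frac{2s}{2s+1}}+\Big(\frac\Delta N\Big)^{\frac{2s}{2s+3}},\qquad
\mathcal R_b\sim(N\Delta)^{-\frac{2(s-1)}{2s-1}}+\Big(\frac\Delta N\Big)^{\frac{2(s-1)}{2s+3}}.
$$

In this range, the high-frequency rates hold exactly when $\Delta\lesssim N^{-2/(2s+1)}$. For given $N$, this critical step also minimizes the order of the drift risk. On $\Theta_s$, the customary condition $N\Delta^2\to0$ is stronger than necessary if $s>3/2$ and insufficient if $s<3/2$.

**Remark 10.** The order of $t_N$ cannot be lowered. Consider equidistant data and two fixed diffusions with $\mu=1$ whose volatilities differ, but equal the same constant outside $[x_1,x_2]$. With probability at least $ce^{-CN\Delta}$ the path stays in $[0,x_1)$ until time $N\Delta$. The two laws agree on this event, so $\mathcal R_\sigma\gtrsim e^{-CN\Delta}$. If $N\Delta$ is a small multiple of $\log N$, this exceeds $h_1^{2s}$ by a power of $N$.

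## 5 Proofs of the upper bounds

### 5.1 Proof of Theorem 4

Since $\|v\|_\infty\lesssim\|v\|_{H^1}\le\kappa|v|_{1,\kappa}$, the product rule gives $|pv|_{1,\kappa}\lesssim\|p\|_{H^1}|v|_{1,\kappa}$. By duality,
$$
[pf]_\kappa\lesssim\|p\|_{H^1}[f]_\kappa,\qquad |pf|_{-1,\kappa}\lesssim\|p\|_{H^1}|f|_{-1,\kappa}.\tag{8}
$$

Put
$$
g=\frac\mu{\bar\mu},\qquad f=\frac S{\bar S}-g=(a-\bar a)\frac\mu{\bar S},\qquad \Psi(\kappa)=[f]_\kappa^2+\{g\}_\kappa^2.
$$
By (8) we have $[f]_\kappa\sim[a-\bar a]_\kappa$. It therefore suffices to compare $\mathcal D_t^2$ with $\Psi(\kappa_t)$. We do so through the bilinear form
$$
B(v,w)=\int fv'w+\int g\,(vw)',\qquad v\in H^2_{\rm N},\ w\in H^2_{\rm D}.\tag{9}
$$

*Step 1: an exact expansion.* For $l\ge1$ let $w_l=\bar\lambda_l^{-1/2}\bar S\bar u_l'$. These functions are orthonormal in $L^2(1/\bar S)$. They are complete because the $\bar u_l$, $l\ge0$, span a dense subspace of $H^1$. Moreover, $w_l'=-\bar\lambda_l^{1/2}\bar\mu\bar u_l$. Hence $w_l$ is an eigenfunction, with eigenvalue $-\bar\lambda_l$, of the operator
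$$
L^\dagger w=\bar S\,(w'/\bar\mu)',
$$
which is self-adjoint in $L^2(1/\bar S)$ with domain $H^2_{\rm D}$.

For $u\in H^1$ we have $P_tu(x)=u(1)-\int F_t(x,z)u'(z)\,dz$. Apply this identity to $u=\bar u_l$ for both semigroups. It shows that the coefficient of $F_t-\bar F_t$ along $u_k\otimes w_l$ in $L^2(\mu\otimes1/\bar S)$ is
$$
-\bar\lambda_l^{-1/2}\big(e^{-t\lambda_k}-e^{-t\bar\lambda_l}\big)\langle u_k,\bar u_l\rangle_\mu.
$$
On the other hand,
$$
\lambda_k\langle u_k,\bar u_l\rangle_\mu=\bar\lambda_l^{1/2}\int\frac S{\bar S}\,u_k'w_l,\qquad
\bar\lambda_l\langle u_k,\bar u_l\rangle_\mu=-\bar\lambda_l^{1/2}\int g\,u_kw_l'.
$$
The difference of these two expressions is $\bar\lambda_l^{1/2}B(u_k,w_l)$. Parseval's identity now yields
$$
\mathcal D_t^2\sim t^{-1/2}\sum_{k\ge0,\,l\ge1}m_t(\lambda_k,\bar\lambda_l)^2B(u_k,w_l)^2,\qquad m_t(x,y)=\frac{e^{-tx}-e^{-ty}}{y-x}.\tag{10}
$$
We extend $m_t$ continuously to the diagonal. Terms with $\lambda_k=\bar\lambda_l$ vanish.

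For $0\le x\le y$ we have $m_t(x,y)\sim te^{-tx}/(1+t(y-x))$. Together with $1+ty\le(1+tx)(1+t(y-x))$ and symmetry, this gives, for all $x,y\ge0$,
$$
\frac{t\,e^{-t(x\wedge y)}}{(1+tx)(1+ty)}\lesssim m_t(x,y)\lesssim\frac t{(1+tx)(1+ty)}.\tag{11}
$$

*Step 2: the resolvent sum.* For an integer $\kappa\ge1$ put
$$
Q(\kappa)=\sum_{k\ge0,\,l\ge1}\frac{B(u_k,w_l)^2}{(\kappa^2+\lambda_k)^2(\kappa^2+\bar\lambda_l)^2}.
$$
Then $\kappa^8Q(\kappa)$ is the squared Hilbert–Schmidt norm of $B$ with respect to the norms
$$
\|(1-\kappa^{-2}L)v\|_{L^2(\mu)}\qquad\text{and}\qquad\|(1-\kappa^{-2}L^\dagger)w\|_{L^2(1/\bar S)}.
$$

Both norms are equivalent to $|\cdot|_{2,\kappa}$, uniformly in $\kappa$. Indeed, $\|b\|\lesssim1$ and $\|v'\|_\infty\le\epsilon\|v''\|+C_\epsilon\|v\|$ give $\|v\|+\|Lv\|\sim\|v\|+\|v''\|$. By the spectral theorem and interpolation,
$$
\|(1-\kappa^{-2}L)v\|_{L^2(\mu)}\sim\|v\|+\kappa^{-2}\|Lv\|\sim\|v\|+\kappa^{-2}\|v''\|\sim|v|_{2,\kappa}.
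$$
The same argument applies to $L^\dagger w=\bar aw''-\bar a(\bar\mu'/\bar\mu)w'$. Lemma 18 in the appendix therefore shows that
$$
\kappa^5Q(\kappa)\sim\Psi(\kappa).\tag{12}
$$

*Step 3: the upper bound.* Let $\kappa=\kappa_t$. If $t\le M$, then $t\sim\kappa^{-2}$, so (10) and (11) give $\mathcal D_t^2\lesssim\kappa^5Q(\kappa)$. If $t>M$, then $\kappa=1$. Since $\bar\lambda_l\gtrsim1$, the upper bound in (11) is then $\lesssim(1+\lambda_k)^{-1}(1+\bar\lambda_l)^{-1}$, and the same conclusion holds. Now apply (12).

*Step 4: the lower bound.* The lower estimate in (11) degenerates only when both eigenvalues are large. We show that such terms contribute little to $Q(\kappa)$.

Let $K\ge1$ be an integer. The function
$$
\frac{\zeta_{K\kappa}}{\zeta_\kappa}=\frac{K(1+\kappa\omega)}{1+K\kappa\omega}
$$
is bounded by $K$, and its derivative is bounded by $K^2\kappa$. Thus $|v\zeta_{K\kappa}/\zeta_\kappa|_{1,\kappa}\lesssim K^2|v|_{1,K\kappa}$, which gives $[f]_{K\kappa}\lesssim K^2[f]_\kappa$. From $|w|_{2,\kappa}\le K^2|w|_{2,K\kappa}$ we get $\{g\}_{K\kappa}\le K\{g\}_\kappa$.

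Hence $\Psi(K\kappa)\lesssim K^4\Psi(\kappa)$. By (12),
$$
Q(K\kappa)\le CK^{-1}Q(\kappa),\qquad C=C(A).
$$
Fix $K\ge32C$. The terms of $Q(\kappa)$ with $\lambda_k\wedge\bar\lambda_l>K^2\kappa^2$ sum to at most $16Q(K\kappa)\le Q(\kappa)/2$.

For $t\le M$ and $\kappa=\kappa_t$, every other term has $t(\lambda_k\wedge\bar\lambda_l)\lesssim1$. Equations (10)–(12) then give $\mathcal D_t^2\gtrsim\kappa^5Q(\kappa)\sim\Psi(\kappa)$. $\square$

### 5.2 Concentration for the sampled chain

From now on $\theta$ is the true parameter, with $\int\mu=1$. The spectral gap of $R$ may tend to zero with $N$, so we need a Bernstein inequality that uses the whole spectrum. Its proof follows the eigenvalue method of [15].

**Lemma 11.** Let $f$ be bounded and $0<h\le1$. Put
$$
\nu=\|f\|+h^{-1}\|f\|_*,\qquad K=\|f\|_\infty+\nu/h.
$$
There is $C=C(A)$ such that, for all $n\ge1$ and $x>0$,
$$
\mathbb P\bigg(\Big|\sum_{i=0}^{n-1}\big(f(Y_i)-\mu(f)\big)\Big|>C\Big(\nu\sqrt{\frac{nx}{I_2(h)}}+\frac{Kx}{I_2(h)}\Big)\bigg)\le6e^{-x}.
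$$

*Proof.* Since $|\mu(f)|\lesssim\|f\|_*$, we may assume $\mu(f)=0$. Write $I=I_2(h)$. The eigenvalues of $1-R$ satisfy
$$
\int(1-e^{-t\lambda_k})\,\gamma(dt)\ge\tfrac12I\min(1,h^2\lambda_k).
$$

Let $\mu(u^2)=1$ and $\mathcal E=\langle u,(1-R)u\rangle_\mu$. Decompose $u=\mu(u)+u_-+u_+$, where $u_-$ contains the modes with $0<\lambda_k\le h^{-2}$ and $u_+$ the higher modes. Then
$$
\|u_-\|_{H^1}^2\lesssim\frac{\mathcal E}{Ih^2},\qquad\|u_+\|^2\lesssim\frac{\mathcal E}I.
$$
Because $H^1$ is an algebra embedded in $L^\infty$,
$$
\begin{aligned}
|\mu(fu^2)|&\lesssim\|f\|_*\big(\|u_-\|_{H^1}+\|u_-\|_{H^1}^2\big)+\|f\|\,\|u_+\|\big(1+\|u_-\|_{H^1}\big)+\|f\|_\infty\|u_+\|^2\\
&\lesssim\nu\sqrt{\mathcal E/I}+K\mathcal E/I.
\end{aligned}
$$

Put $V=\vartheta f$, where $|\vartheta|\le cI/K$ and $c=c(A)$ is small. Then $|V|\le1$ and $\mu(Vu^2)\le\mathcal E+\delta$, with $\delta=C\vartheta^2\nu^2/I$. Therefore
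$$
\langle u,Ru\rangle_\mu=1-\mathcal E\le\mu\big((1-V)u^2\big)+\delta\le(1+e\delta)\,\mu(e^{-V}u^2).
$$
The nonnegative operator $T=e^{V/2}Re^{V/2}$ thus has norm at most $1+e\delta$. It follows that
$$
\mathbb E\exp\Big(\sum_{i=0}^{n-1}V(Y_i)\Big)=\langle e^{V/2},T^{n-1}e^{V/2}\rangle_\mu\le\exp(1+en\delta).
$$
Apply Markov's inequality for both signs of $\vartheta$ and optimize over $|\vartheta|\le cI/K$. $\square$

The next lemma says that the sample covers the state space, simultaneously for all nonnegative test functions.

**Lemma 12.** If $C_0$ and $N$ are sufficiently large, there is an event $\mathcal T_1$ with $\mathbb P(\mathcal T_1^c)\lesssim N^{-1}$ on which
$$
\sum_{n=0}^{N-2}Rf(Y_n)\ge\frac{\alpha N}4\,\mu(f)\qquad\text{for all measurable }f\ge0.
$$

*Proof.* The transition density with respect to $\mu$ is $q_t(x,y)=\sum_ke^{-t\lambda_k}u_k(x)u_k(y)$. Put
$$
H(x,y)=\int_{[t_N,\infty)}q_t(x,y)\,\gamma(dt).
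$$
We have $\|u_k\|_{H^1}\lesssim1+k$ and $\|u_k\|_\infty^2\lesssim\|u_k\|\|u_k\|_{H^1}\lesssim1+k$. Summing the series gives
$$
0\le H\lesssim t_N^{-1},\qquad \|H(x,\cdot)\|_{H^1}\lesssim t_N^{-5/4}\le N^{5/4}.
$$

Fix $y$. The function $H(\cdot,y)$ has $\mu$-mean in $[\alpha,1]$. Hence its $L^1$ norm and its norm $\|\cdot\|_*$ are bounded, and its squared $L^2$ norm is $\lesssim t_N^{-1}$.

Apply Lemma 11 with $h=\sqrt{t_N}$ and $x=4\log N$. Then $I_2(h)\ge\alpha$ and $\nu^2+K\lesssim t_N^{-1}$. Outside an event of probability $6N^{-4}$, the average
$$
\frac1{N-1}\sum_{n=0}^{N-2}H(Y_n,y)
$$
differs from its mean by at most $C\big((\alpha C_0)^{-1/2}+(\alpha C_0)^{-1}\big)$. For large $C_0$ this is at most $\alpha/4$.

Take a union bound over $y\in N^{-3}\mathbb Z\cap[0,1]$. Between neighbouring grid points the average varies by $O(N^{5/4}N^{-3/2})$. It is therefore at least $\alpha/2$ for all $y$. Finally, integrate against $f\mu$ and use $Rf(x)\ge\int H(x,y)f(y)\mu(y)\,dy$. $\square$

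### 5.3 Analysis of the approximation error

Since $0\le\zeta_\kappa\le1$ and $|\zeta_\kappa'|\le\kappa$, the definitions give
$$
[f]_\kappa+\{f\}_\kappa\lesssim|f|_{-1,\kappa}\le\min(\|f\|,\kappa\|f\|_*).
$$
Moreover, $\min(1,\kappa_t^2h^2)\lesssim\min(1,h^2/t)+h^2$. By (4) we obtain, for $h\le1$,
$$
\int|f|_{-1,\kappa_t}^2\,\gamma(dt)\lesssim I_1(h)\big(\|f\|+h^{-1}\|f\|_*\big)^2.\tag{13}
$$

**Lemma 13.** Let $2^{-J}\le h_1<2^{1-J}$. For large $N$ there is a code $\theta^*=(a^*,\mu^*)\in\mathcal N$ of level $J$ such that
$$
\|a^*-a\|\lesssim h_1^s,\qquad\|a^*-a\|_{H^1}\lesssim h_1^{s-1},\qquad N\mathcal D_\gamma(\theta,\theta^*)^2+\ell(\theta^*)\lesssim h_1^{-1}.
$$

*Proof.* Take $q=\lceil J(s+3/2)\rceil$. At each level $j\le J$, round the coefficients of $a$ and $\mu$ towards zero to multiples of $2^{j-q}$. The rounding error at level $j$ has $L^2$ norm $\lesssim2^{3(j-J)/2}2^{-Js}$. The omitted component at a level $j>J$ has norm $\lesssim2^{-js}$.

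Summing over the levels with (5) and (6), we find that both $f=a^*-a$ and $f=\mu^*-\mu$ satisfy
$$
h_1^{-1}\|f\|_*+\|f\|+h_1\|f\|_{H^1}\lesssim h_1^s.
$$
Since $s>1$ and $\theta\in\mathcal C(A/2)$, it follows that $\theta^*\in\mathcal C$ for large $N$.

The seminorm $\{\cdot\}_\kappa$ vanishes on constants, so (8) gives $\{\mu/\mu^*\}_\kappa\lesssim|\mu-\mu^*|_{-1,\kappa}$. Theorem 4, (13) and (2) now yield
$$
N\mathcal D_\gamma(\theta,\theta^*)^2\lesssim NI_1(h_1)h_1^{2s}=h_1^{-1}.
$$

The root mean square of the integers at level $j$ is $\lesssim2^{(J-j)(s+3/2)}$. By Jensen's inequality,
$$
\ell(\theta^*)\lesssim J+q+\sum_{j\le J}2^j(1+J-j)\lesssim2^J.\qquad\square
$$

**Lemma 14.** For any two parameters $\theta_1=(a_1,\mu_1)$ and $\theta_2=(a_2,\mu_2)$ in $\mathcal C$ with $a_1-a_2\in V_J$,
$$
I_1(2^{-J})\,\|\omega(a_1-a_2)\|^2\lesssim\mathcal D_\gamma(\theta_1,\theta_2)^2.
$$

*Proof.* Put $u=a_1-a_2$ and $v=(\kappa^{-1}+\omega)\omega u\in H^1_0$. Then $\int u\zeta_\kappa v=\|\omega u\|^2$, while (6) gives $|v|_{1,\kappa}\lesssim(1+2^J/\kappa)\|\omega u\|$. By Theorem 4,
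$$
\mathcal D_t^2\gtrsim\min(1,4^{-J}/t)\,\|\omega u\|^2\qquad(t\le M).
$$
The function $t\mapsto\min(1,4^{-J}/t)$ is nonincreasing and $\gamma((0,M])\ge\alpha$. Its integral over $(0,M]$ is therefore at least $\alpha I_1(2^{-J})$. $\square$

### 5.4 Analysis of the stochastic error

Uniformly over $\mathcal C$, $x\in[0,1]$ and $t>0$,
$$
\mathbb E_x\exp\big(|X_t-x|/\sqrt t\big)\le C(A).\tag{14}
$$
Indeed, the scale function is bi-Lipschitz. In natural scale, $X$ is a reflected Brownian motion run with the clock $\int_0^t(2a/S^2)(X_u)\,du\le Ct$. Reflected Brownian motion is the image of Brownian motion under a 1-Lipschitz folding map. Hence $|X_t-x|$ is stochastically dominated by $C\sup_{u\le Ct}|W_u|$, which proves (14).

We also use a standard martingale bound. Let $0\le\xi_n\le c$ be adapted to a filtration $(\mathcal F_n)$, and let $\xi_n^\circ=\mathbb E[\xi_n\mid\mathcal F_{n-1}]$. Then each of the inequalities
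$$
\sum\xi_n\le2\sum\xi_n^\circ+cy,\qquad\sum\xi_n^\circ\le2\sum\xi_n+2cy\tag{15}
$$
holds with probability at least $1-e^{-y}$. This follows from exponential supermartingales, since $e^u\le1+2u$ and $e^{-u}\le1-u/2$ on $[0,1]$.

**Proposition 15.** If $\Lambda$ exceeds a constant depending only on $A$, there is $C$ such that, for all $x\ge1$,
$$
\mathbb P\Big(\mathcal T_1\cap\big\{N\mathcal D_\gamma(\theta,\hat\theta)^2+\ell(\hat\theta)>Cx/h_1\big\}\Big)\lesssim e^{-x}.
$$

*Proof.* Let $\mathcal F_n=\sigma(Y_0,\Delta_1,Y_1,\dots,\Delta_n,Y_n)$. For $\bar\theta\in\mathcal N$ define
$$
v(y,t)=t^{-1/2}\int(\bar F_t-F_t)^2(y,z)\,dz,\qquad f(y)=\int v(y,t)\,\gamma(dt),
$$
and put $v_n=v(Y_{n-1},\Delta_n)$ and $\mathcal V(\bar\theta)=\sum_{n=1}^Nv_n$. Then $\mu(f)\sim\mathcal D_\gamma(\theta,\bar\theta)^2$. Since
$$
\int|F_t(y,z)-\mathbf 1_{\{y\le z\}}|\,dz=\mathbb E_y|X_t-y|,
$$
and likewise for $\bar F_t$, inequality (14) shows that $0\le v\lesssim1$.

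*Step 1: the contrast.* Expanding the square gives
$$
\Phi_N(\bar\theta)-\Phi_N(\theta)=\mathcal V(\bar\theta)+2\mathcal M(\bar\theta),\qquad
\mathcal M(\bar\theta)=\sum_{n=1}^N\big(\eta_n-\mathbb E[\eta_n\mid\mathcal F_{n-1},\Delta_n]\big),
$$
where
$$
\eta_n=\Delta_n^{-1/2}\int_{Y_{n-1}}^{Y_n}(\bar F_{\Delta_n}-F_{\Delta_n})(Y_{n-1},z)\,dz.
$$
By Cauchy–Schwarz, $\eta_n^2\le v_n|Y_n-Y_{n-1}|/\sqrt{\Delta_n}$. By (14), given $(\mathcal F_{n-1},\Delta_n)$ the centred variable is sub-Gaussian with variance factor $\lesssim v_n$. Hence there is $C_1=C_1(A)$ such that
$$
\mathbb E\exp(\vartheta\mathcal M-C_1\vartheta^2\mathcal V)\le1\qquad\text{for all real }\vartheta.
$$

Take $\vartheta=\pm1/(4C_1)$ and use (7). With probability at least $1-2e^{-x}$,
$$
|\mathcal M(\bar\theta)|\le\tfrac14\mathcal V(\bar\theta)+4C_1\big(x+\ell(\bar\theta)\big)\qquad\text{for all }\bar\theta\in\mathcal N.
$$
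If $\Lambda\ge16C_1$, comparing the penalized contrasts at $\hat\theta$ and $\theta^*$ gives
$$
\mathcal V(\hat\theta)+\Lambda\ell(\hat\theta)\le3\mathcal V(\theta^*)+3\Lambda\ell(\theta^*)+32C_1x.\tag{16}
$$

*Step 2: a uniform lower bound for $\mathcal V$.* We have
$$
\mathbb E[v_n\mid\mathcal F_{n-1}]=f(Y_{n-1}),\qquad\mathbb E[f(Y_n)\mid\mathcal F_{n-1}]=Rf(Y_{n-1}).
$$
Apply the second inequality in (15) to both sequences, with $y=x+\ell(\bar\theta)$, and use (7). With probability at least $1-2e^{-x}$, all $\bar\theta\in\mathcal N$ satisfy
$$
\sum_{n=0}^{N-2}Rf(Y_n)\lesssim\mathcal V(\bar\theta)+\ell(\bar\theta)+x.
$$
On $\mathcal T_1$, Lemma 12 then gives
$$
N\mathcal D_\gamma(\theta,\bar\theta)^2\lesssim\mathcal V(\bar\theta)+\ell(\bar\theta)+x.\tag{17}
$$

*Step 3: an upper bound at $\theta^*$.* Let $f$ be the function belonging to $\theta^*$, and put $m=\mu(f)$. Then $\|f\|_\infty\lesssim1$ and $\|f\|^2+\|f\|_*\lesssim m$. Use Lemma 11 with $h=\sqrt{t_N}$. Since $1/t_N\le N$, we have $\nu\sqrt N+K\lesssim1+Nm$.

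Combine this with the first inequality in (15) and with Lemma 13. With probability at least $1-7e^{-x}$,
$$
\mathcal V(\theta^*)\lesssim(1+Nm)x\lesssim x/h_1.
$$
Together with (16), (17) and $\ell(\theta^*)\lesssim h_1^{-1}$, this proves the claim. $\square$

### 5.5 Proof of Theorem 6

*Proof for the volatility estimator.* Put
$$
\Xi=1\vee h_1\big(N\mathcal D_\gamma(\theta,\hat\theta)^2+\ell(\hat\theta)\big).
$$
By Proposition 15, every moment of $\mathbf 1_{\mathcal T_1}\Xi$ is bounded.

Let $J'$ be the larger of the levels of $\hat\theta$ and $\theta^*$. By (7) we have $h_1^{-1}\le2^{J'}\le2\Xi/h_1$. Since $I_1(h)/h^2$ is nonincreasing, $I_1(2^{-J'})\ge I_1(h_1)/(4\Xi^2)$. The triangle inequality and Lemma 13 give $\mathcal D_\gamma(\hat\theta,\theta^*)^2\lesssim\Xi/(Nh_1)$. By Lemma 14 and (2),
$$
\|\omega(\hat a-a^*)\|^2\lesssim\frac{\Xi^3}{Nh_1I_1(h_1)}=\Xi^3h_1^{2s}.\tag{18}
$$

Add the approximation error from Lemma 13 and take expectations on $\mathcal T_1$. On $\mathcal T_1^c$ the loss is bounded, and $\mathbb P(\mathcal T_1^c)\lesssim N^{-1}\le h_1^{2s}$. $\square$

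*Proof for the drift estimator.* From (6), (18) and Lemma 13 we obtain
$$
\mathbb E\Big[\mathbf 1_{\mathcal T_1}\big(\|\omega(\hat a-a)\|_{H^1}^2+\|\omega(\hat a-a)'\|^2\big)\Big]\lesssim h_1^{2(s-1)}.\tag{19}
$$

It remains to control $\tilde\mu$. Let $\mu_j$ be the projection of $\mu$ onto $W_j$, and put
$$
Z_j=\|\tilde\mu_j-\mu_j\|,\qquad\varepsilon_j^2=\frac{2^j}{NI_2(2^{-j})}.
$$
Let $\mathcal T_2$ be the event that $\varepsilon_j/2\le\hat\varepsilon_j\le2\varepsilon_j$ whenever $2^{3j}\le N$. By (4), $NI_2(2^{-j})\ge\alpha C_0\log N$. The multiplicative Chernoff bound therefore gives $\mathbb P(\mathcal T_2^c)\lesssim N^{-1}$ if $C_0$ is large.

Suppose that $2^j\varepsilon_j\le2$. For a unit vector $f\in W_j$, Lemma 11 applies with $h=2^{-j}$, $\nu\lesssim1$ and $K\lesssim2^j$, by (5) and (6). For $x=u2^j$ with $u\ge1$, it bounds the deviation of the empirical mean by a multiple of
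$$
\sqrt u\,\varepsilon_j+u2^j\varepsilon_j^2\le3u\varepsilon_j.
$$
Take a union bound over a $1/2$-net of the unit sphere of $W_j$ with at most $5^{\dim W_j}$ points. For a suitable $C_2=C_2(A,r)$ this gives
$$
\mathbb P(Z_j>C_2u\varepsilon_j)\le e^{-u2^j}\qquad(u\ge1).
$$
Thus, if $\Lambda\ge4C_2$,
$$
\mathbb EZ_j^2\lesssim\varepsilon_j^2,\qquad\mathbb E\big[Z_j^2\mathbf 1_{\{Z_j>\Lambda\varepsilon_j/4\}}\big]\lesssim\varepsilon_j^2e^{-2^j}.\tag{20}
$$

We now work on $\mathcal T_2$ and distinguish two ranges of levels.

First let $2^jh_2\le1$. Then $2^{3j}\le N$ and $I_2(2^{-j})\ge(2^jh_2)^2I_2(h_2)$. For large $N$, (2) gives
$$
2^j\varepsilon_j\le(2^jh_2)^{1/2}h_2^{s-1}\le\tfrac12.
$$
Such a level is discarded only if $\|\tilde\mu_j\|\le2\Lambda\varepsilon_j$. Its $L^2$ error is therefore at most $Z_j+2\Lambda\varepsilon_j$.

Now let $2^jh_2>1$. If the level is retained, then $2^j\varepsilon_j\le2$, and either $Z_j\le\|\mu_j\|$ or $Z_j>\Lambda\varepsilon_j/4$. Whether or not it is retained, its error is at most
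$$
\|\mu_j\|+Z_j\mathbf 1\{Z_j>\Lambda\varepsilon_j/4,\ 2^j\varepsilon_j\le2\}.
$$

By (5), (6), (20) and Minkowski's inequality,
$$
\mathbb E\big[\mathbf 1_{\mathcal T_2}\|\tilde\mu-\mu\|_{H^1}^2\big]^{1/2}
\lesssim\sum_{2^jh_2\le1}2^j\varepsilon_j+\sum_{2^jh_2>1}\big(2^{-j(s-1)}+e^{-2^{j-1}}\big)\lesssim h_2^{s-1}.\tag{21}
$$

Formula (3), the bounds defining $\mathcal C$ and the embedding $H^1\subset L^\infty$ give
$$
\|\omega(\tilde b-b)\|\lesssim\|\omega(\hat a-a)'\|+\|\omega(\hat a-a)\|_{H^1}+\|\tilde\mu-\mu\|_{H^1}.
$$
The estimator $\hat b$ is the projection of $\tilde b$ onto a ball of $L^2(\omega^2)$ containing $b$. Its error is thus at most that of $\tilde b$, and also at most $2D$. Apply (19) and (21) on $\mathcal T_1\cap\mathcal T_2$. The complement has probability $\lesssim N^{-1}\le h_1^{2(s-1)}$. $\square$

## 6 Proof of the lower bounds

Because the gaps are observed, we must compare transition densities at each time $t$ before averaging over $\gamma$. Let $p_t$ be the Lebesgue transition density. An index $0$ refers to the reflected Brownian motion with $a=\mu=1$.

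**Lemma 16.** Let $S,\mu\in H^1$ with $\int\mu=1$, and put $\rho=1/S$. Suppose that $\|\rho-1\|_\infty$ and $\|\mu-1\|_\infty$ are at most $1/10$. Then, for all $t>0$ and with an absolute constant,
$$
\iint\frac{(p_t-p_t^0)^2}{p_t^0}\,dx\,dy\lesssim|\rho-1|_{-1,\kappa_t}^2+\|\mu-1\|^2.
$$

*Proof.* First let $t\le1$. Put $\kappa=t^{-1/2}\le\kappa_t$ and $\eta=|\rho-1|_{-1,\kappa}+\|\mu-1\|$. In this proof an overline denotes complex conjugation.

*Step 1: weighted resolvents.* For $\beta,\xi\in\mathbb R$ put $z_0=\kappa+\frac{10}9|\beta|$ and $z=z_0+i\xi$. Let $G_zf=(z^2-L)^{-1}(f/\mu)$. Then $u=G_zf$ is the Neumann solution of $z^2\mu u-(Su')'=f$.

For $f=e^{-\beta x}\phi$ define $U=ze^{\beta x}u$ and $W=e^{\beta x}Su'$. These functions satisfy
$$
U'=\beta U+z\rho W,\qquad W'=\beta W+z\mu U-\phi,\qquad W(0)=W(1)=0.\tag{22}
$$
Integrating the real part of $(U\overline W)'$ gives
$$
z_0\int(\rho|W|^2+\mu|U|^2)\le2|\beta|\int|U||W|+\|U\|\|\phi\|.
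$$
Since $2|U||W|\le\frac{10}9(\rho|W|^2+\mu|U|^2)$, we obtain $\|U\|+\|W\|\lesssim\kappa^{-1}\|\phi\|$. Using (22) once more,
$$
|U|_{1,\kappa}+|W|_{1,\kappa}\lesssim|z|\kappa^{-2}\|\phi\|.\tag{23}
$$

Define $U_0,W_0$ from a function $\phi_0$ in the same way, using the Brownian generator and $-\beta$ in place of $\beta$. Testing each resolvent equation against the solution of the other yields
$$
\int\phi_0\,e^{\beta x}(G_z-G_z^0)(e^{-\beta x}\phi)=\int(1-\mu)UU_0+\int(\rho-1)WW_0.
$$
By Lemma 17 and (23),
$$
\|e^{\beta x}(G_z-G_z^0)e^{-\beta x}\|_{\rm HS}\lesssim|z|^2\kappa^{-4}\sqrt\kappa\,\eta.\tag{24}
$$

*Step 2: weighted heat kernels.* The parabola $\xi\mapsto z^2$ surrounds $(-\infty,0]$. By Cauchy's formula, the operator with kernel $q_t(x,y)=p_t(x,y)/\mu(y)$ equals $\pi^{-1}\int_{\mathbb R}e^{tz^2}G_z\,z\,d\xi$. Hence (24) gives
$$
\big\|e^{\beta(x-y)}(q_t-p_t^0)\big\|_{L^2([0,1]^2)}\lesssim\sqrt\kappa\,\eta\,(z_0/\kappa)^3e^{tz_0^2}\lesssim\sqrt\kappa\,\eta\,e^{3t\beta^2/2}.
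$$
The last step uses $z_0/\kappa=\sqrt t\,z_0=1+\frac{10}9\sqrt t|\beta|$ and $(10/9)^2<3/2$.

Square this inequality and average over a centred Gaussian $\beta$ of variance $1/(8t)$. The averages of $e^{2\beta(x-y)}$ and $e^{3t\beta^2}$ are $e^{(x-y)^2/(4t)}$ and $2$. The method of images gives $p_t^0(x,y)\ge(4\pi t)^{-1/2}e^{-(x-y)^2/(4t)}$. Consequently,
$$
\iint\frac{(q_t-p_t^0)^2}{p_t^0}\lesssim\sqrt t\,\kappa\,\eta^2=\eta^2.
$$
The claim for $t\le1$ follows from
$$
p_t-p_t^0=\mu(y)(q_t-p_t^0)+(\mu(y)-1)p_t^0\qquad\text{and}\qquad\int p_t^0(x,y)\,dx=1.
$$

*Step 3: large times.* For $t>1$ write $t=nu$ with $n\in\mathbb N$ and $u\in[1/2,1]$. Then
$$
P_t-P_t^0=\sum_{i=0}^{n-1}P_{(n-1-i)u}(P_u-P_u^0)P^0_{iu}.
$$
The first factor is uniformly bounded on $L^2$. The middle factor annihilates constants, and the last factor has norm $e^{-\pi^2iu}$ on functions of mean zero. Thus $\|P_t-P_t^0\|_{\rm HS}\lesssim\|P_u-P_u^0\|_{\rm HS}$. Since $p_t^0\sim p_u^0\sim1$ and $\kappa_u\le2$, the claim follows from the case already proved. $\square$

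*Proof of Theorem 7.* Choose $\sigma_0^2\in(d^2,D)$. We construct perturbations of $(a,\mu)=(1,1)$ and multiply their generators by $\sigma_0^2/2$. This fixed change of time affects the estimates below only through constants, so we suppress it.

Let $\psi\in C_c^\infty((0,1))$ be nonzero with $\int\psi=0$. For small $h$ put $m=\lfloor(x_2-x_1)/h\rfloor$. For $\epsilon\in\{0,1\}^m$ and a small constant $c>0$ define
$$
\delta_\epsilon(x)=c\,h^s\sum_{k=1}^m\epsilon_k\,\psi\Big(\frac{x-x_1}h-k+1\Big).
$$
Then
$$
\|\delta_\epsilon\|_\infty\lesssim ch^s,\quad\|\delta_\epsilon'\|_\infty\lesssim ch^{s-1},\quad\|\delta_\epsilon\|_*\lesssim ch^{s+1},\quad\|\delta_\epsilon\|_{H^s}\lesssim c.\tag{25}
$$
The third bound holds because the primitive of $\delta_\epsilon$ is $O(ch^{s+1})$ and vanishes at both endpoints. The fourth follows by interpolation between integer orders.

Consider two families:

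- **(I)** $h=h_1$, $\ \mu=1$, $\ a=(1+\delta_\epsilon)^{-1}$, $\ b=a'$.
- **(II)** $h=h_2$, $\ \mu=1+\delta_\epsilon$, $\ a=1$, $\ b=(\log(1+\delta_\epsilon))'$.

Since $H^s$ is a Banach algebra, both families lie in $\Theta_s$ after the change of time, provided that $c$ is small.

By the Varshamov–Gilbert lemma [18, Lemma 2.9], we can select the zero vector and $m'\ge2^{m/8}$ further vectors with pairwise Hamming distances at least $m/8$. In $L^2([x_1,x_2])$, the selected volatilities of family (I) are then separated by a multiple of $ch_1^s$. In either family, the selected drifts are separated by a multiple of $ch^{s-1}$.

Let $\mathbb P_\epsilon$ be the law of the full data. The gaps have the same law under all alternatives, so the chain rule gives
$$
\mathrm{KL}(\mathbb P_\epsilon,\mathbb P_0)=\int\mu\log\mu+N\int k(t)\,\gamma(dt),\qquad
k(t)=\iint\mu(x)\,p_t\log\frac{p_t}{p_t^0}\,dx\,dy.
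$$
Up to a constant, $k(t)$ is bounded by the integral in Lemma 16. Also, $\int\mu\log\mu\le\|\mu-1\|^2$.

In family (I) we have $\rho-1=\delta_\epsilon$. Lemma 16, (13) and (25) give
$$
\mathrm{KL}(\mathbb P_\epsilon,\mathbb P_0)\lesssim c^2Nh_1^{2s}I_1(h_1)=c^2/h_1\lesssim c^2m.
$$

In family (II), Lemma 16 gives $k(t)\lesssim c^2h_2^{2s}$. The volatility is fixed in this family, so Girsanov's theorem and data processing also give $k(t)\le\frac t4\mu(b^2)\lesssim c^2th_2^{2s-2}$. Therefore
$$
\mathrm{KL}(\mathbb P_\epsilon,\mathbb P_0)\lesssim c^2h_2^{2s}\big(1+NI_2(h_2)\big)\lesssim c^2m.
$$

For small $c$, all these divergences are at most $\frac1{10}\log m'$. Under this condition, [18, Theorem 2.5] states that any estimator errs by at least half the minimal separation, with probability bounded away from zero, under one of the alternatives. Family (I) gives the lower bounds $h_1^{2s}$ and $h_1^{2(s-1)}$. Family (II) gives $h_2^{2(s-1)}$. $\square$

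## Appendix: Hilbert–Schmidt norms of local bilinear forms

For a bilinear form $B$ on two Hilbert spaces, $\|B\|_{\rm HS}^2$ is the sum of $|B(v_k,w_l)|^2$ over orthonormal bases. Composing an argument with a bounded operator multiplies this norm by at most the operator norm. In this appendix, subspaces of $H^m$ carry the norm $|\cdot|_m=|\cdot|_{m,\kappa}$, and all constants are absolute.

**Lemma 17.** Let $\kappa\ge1$, and let $(\mathcal Y,\mathcal X)$ be one of the pairs $(H^1,H^1)$, $(H^1,H^1_0)$, $(H^2_{\rm N},H^2_{\rm D})$. If $\varphi$ is a bounded linear functional on $\mathcal X$, then the form $(v,w)\mapsto\varphi(vw)$ on $\mathcal Y\times\mathcal X$ has Hilbert–Schmidt norm $\lesssim\sqrt\kappa\,\|\varphi\|_{\mathcal X^*}$.

*Proof.* Let $m\in\{1,2\}$ be the Sobolev order. The functions $c_k=\cos(\pi kx)$ form an orthogonal basis of $\mathcal Y$. An orthogonal basis $(\phi_l)$ of $\mathcal X$ is given by the cosines or by the sines. The squared norms are comparable to $\varpi_k=(1+k^2/\kappa^2)^m$.

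We have $2c_k\phi_l=\phi_{l+k}+\phi_{l-k}$, where $\phi_{-n}=\pm\phi_n$. The squared Hilbert–Schmidt norm is therefore bounded by a multiple of
$$
\sum_{n\ge0}|\varphi(\phi_n)|^2\sum_{k\in\mathbb Z}\frac1{\varpi_k\varpi_{n-k}}.
$$
One of $|k|$ and $|n-k|$ is at least $n/2$, and $\sum_k\varpi_k^{-1}\lesssim\kappa$. The inner sum is thus $\lesssim\kappa/\varpi_n$. Finally, $\sum_n|\varphi(\phi_n)|^2/\varpi_n\sim\|\varphi\|_{\mathcal X^*}^2$. $\square$

**Lemma 18.** Let $f,g\in L^2$, and let $\kappa\ge1$ be an integer. The form (9) on $H^2_{\rm N}\times H^2_{\rm D}$ satisfies
$$
\|B\|_{\rm HS}\sim\kappa^{3/2}\big([f]_\kappa+\{g\}_\kappa\big).
$$

*Proof.* Write $B=B_f+B_g$ for the two terms of (9), and $\zeta=\zeta_\kappa$.

*Upper bound.* Lemma 17 with $\varphi(w)=\int gw'$ gives
$$
\|B_g\|_{\rm HS}\lesssim\kappa^{3/2}\{g\}_\kappa.\tag{26}
$$
For $w\in H^2_{\rm D}$ we have
$$
\frac w\zeta=w+\frac w{\kappa x}+\frac w{\kappa(1-x)}.
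$$
From $w(x)/x=\int_0^1w'(ux)\,du$ and Minkowski's inequality, $\|w/x\|\le2\|w'\|$ and $\|(w/x)'\|\le\|w''\|$. The same holds at the other endpoint, so $|w/\zeta|_1\lesssim|w|_2$.

For $v\in H^2_{\rm N}$ we have $v'\in H^1_0$ and $|v'|_1\le\kappa|v|_2$. Since $B_f(v,w)=\int f\zeta\,(w/\zeta)\,v'$, Lemma 17 for the pair $(H^1,H^1_0)$ gives $\|B_f\|_{\rm HS}\lesssim\kappa^{3/2}[f]_\kappa$.

*Lower bound.* Choose $\chi,\tilde\chi,\hat\chi\in C_c^\infty((-1,1))$ such that $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$, $\tilde\chi=1$ near the support of $\chi$, and $\hat\chi=1$ near the support of $\tilde\chi$. For $i=0,\dots,\kappa$ put $\chi_i(x)=\chi(\kappa x-i)$, and define $\tilde\chi_i$ and $\hat\chi_i$ in the same way.

On $[0,1]$ we have $\sum_i\chi_i=1$ and $\sum_i|\chi_iu|_m^2\lesssim|u|_m^2$. The functions $\tilde\chi_i$ and $\hat\chi_i$ are constant near both endpoints. For indices of equal parity their supports are disjoint.

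We use the following consequence of Cauchy–Schwarz. If $(v_i)$ splits into two orthogonal families, then any form $\mathcal B$ satisfies
$$
\Big|\sum_i\mathcal B(v_i,w_i)\Big|\lesssim\|\mathcal B\|_{\rm HS}\,\max_i|v_i|_2\,\Big(\sum_i|w_i|_2^2\Big)^{1/2}.\tag{27}
$$
The same holds with the roles of the two arguments exchanged.

For $w\in H^2_{\rm D}$ we have $\sum_iB(\tilde\chi_i,\chi_iw)=\int gw'$, and $|\tilde\chi_i|_2\lesssim\kappa^{-1/2}$. Thus (27) yields
$$
\{g\}_\kappa\lesssim\kappa^{-3/2}\|B\|_{\rm HS}.
$$
Together with (26), this gives $\|B_f\|_{\rm HS}\lesssim\|B\|_{\rm HS}$.

Now let $u\in H^1_0$ and put
$$
v_i(x)=\hat\chi_i(x)\int_0^x\chi_iu\in H^2_{\rm N},\qquad w_i=\zeta\tilde\chi_i\in H^2_{\rm D}.
$$
Then $v_i'w_i=\zeta\chi_iu$, so $\sum_iB_f(v_i,w_i)=\int f\zeta u$.

Since $|\zeta^{(j)}|\lesssim\kappa^j$ for $j\le2$, we have $|w_i|_2\lesssim\kappa^{-1/2}$. Since $|\int_0^x\chi_iu|\lesssim\kappa^{-1/2}\|\chi_iu\|$, the product rule gives $|v_i|_2\lesssim\kappa^{-1}|\chi_iu|_1$. By (27) with the roles exchanged,
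$$
\Big|\int f\zeta u\Big|\lesssim\kappa^{-3/2}\|B_f\|_{\rm HS}\,|u|_1.
$$
Hence $[f]_\kappa\lesssim\kappa^{-3/2}\|B\|_{\rm HS}$. $\square$
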